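\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title[The number of excluded minors]
{On the number of excluded minors for classes of graphical and representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minor-closed class of matroids is strongly fractal if its $n$-element members are asymptotically negligible in number beside its $n$-element excluded minors.
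Mayhew, Newman, and Whittle conjectured that the matroids representable over an infinite field form such a class.
We prove this for the real and complex numbers, and more generally for every field with a subfield that is large in the sense of Pop.
In each case the class has $2^{(1/4+o(1))n^3}$ members and $2^{(1/2+o(1))n^3}$ excluded minors on $n$ elements.
We also show that the frame matroids, and the lifted-graphic matroids, of gain graphs over a non-trivial torsion-free abelian group form strongly fractal classes.
\end{abstract}

\maketitle

A \emph{gain graph} over a group $\Gamma$ is a graph whose oriented edges carry labels from $\Gamma$.
Zaslavsky \cite{Zas} associated two matroids with each gain graph, its frame matroid and its lift matroid.
We call the matroids that arise in these two ways \emph{$\Gamma$-frame} and \emph{$\Gamma$-lifted-graphic}.
For each $\Gamma$ they form minor-closed subclasses of the classes of frame and of lifted-graphic matroids.

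Chen and Geelen \cite{CG} proved that the two larger classes have infinitely many excluded minors, but suggested that an explicit description might still be possible.
Funk and Mayhew \cite{FM} supplied evidence for this by proving that each class has only finitely many excluded minors of any given rank.
Matters are different when the labels must come from a fixed infinite group: DeVos, Funk, and Pivotto \cite{DFP} found infinitely many excluded minors in every rank from three upwards.
Representability over an infinite field $\KK$ also behaves badly.
Mayhew, Newman, and Whittle \cite{MNW09} showed that every $\KK$-representable matroid is a minor of an excluded minor for $\KK$-representability.

The same three authors \cite{MNW21} proposed a way to measure how unwieldy an infinite list of excluded minors is.
For a minor-closed class $\Mm$, let $m_n=m_n(\Mm)$ and $x_n=x_n(\Mm)$ be the numbers of non-isomorphic $n$-element members and excluded minors, respectively.
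The class is \emph{strongly fractal} if $x_n/(m_n+x_n)\to 1$.
In such a class it is less work to list the members than to list the obstructions.
They proved that the sparse paving matroids with at most $k$ circuit-hyperplanes form a strongly fractal class when $k\geq 3$.
They conjectured that the class of $\KK$-representable matroids is strongly fractal for every infinite field $\KK$.

Our first theorem shows that the phenomenon occurs among graphical matroids.

\begin{mainthm} \label{thm:gain}
Let $\Gamma$ be a non-trivial torsion-free abelian group, and let $\Mm$ be the class of $\Gamma$-frame matroids or the class of $\Gamma$-lifted-graphic matroids.
Then $x_n\geq m_n^{1.002}$ for all sufficiently large $n$.
In particular, $\Mm$ is strongly fractal.
\end{mainthm}

Our main result proves the conjecture for $\RR$ and $\CC$, and for many fields of every characteristic.
We recall the definition of a \emph{large} field in Section \ref{sec:large}.
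Examples are the algebraically closed fields, the real closed fields, the $p$-adic fields, and the infinite algebraic extensions of finite fields.

\begin{mainthm} \label{thm:fractal}
Let $\KK$ be a field with a large subfield.
The class of $\KK$-representable matroids is strongly fractal.
\end{mainthm}

In fact we determine the growth of both sequences.
A matroid is \emph{representable} if it is representable over some field.

\begin{mainthm} \label{thm:count}
Let $\FF$ be a large field, and let $\Mm$ be a minor-closed class of representable matroids that contains every $\FF$-representable matroid.
Then
\[
m_n=2^{(1/4+o(1))n^3}
\qquad\text{and}\qquad
x_n=2^{(1/2+o(1))n^3}.
\]
\end{mainthm}

Thus the number of excluded minors for real-representability is roughly the square of the number of real-representable matroids.
No minor-closed class can have appreciably more than this, since an excluded minor is essentially determined by the deletion and the contraction of one element.
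The upper bounds in Theorem \ref{thm:count} come from the following result; the lower bounds are our contribution.

\begin{mainthm}[Nelson \cite{Nel}] \label{thm:nelson}
For $n\geq 12$, there are at most $2^{n^3/4}$ representable matroids on a fixed ground set of size $n$.
\end{mainthm}

Alon \cite{Alon} had shown that there are $2^{\Theta(n^3)}$ real-representable matroids.
Theorem \ref{thm:count} shows that Nelson's constant $1/4$ is exact.
The two theorems also imply that almost all excluded minors for real-representability are representable over no field at all.
Our method does not settle the conjecture of Mayhew, Newman, and Whittle for fields with no large subfield, such as $\QQ$.

\section{Preliminaries}
\label{sec:prelim}

We follow Oxley \cite{Oxley} for matroid terminology.
Logarithms are to base $2$.

\subsection{Gain graphs}
\label{sec:gaingraphs}

A \emph{biased graph} is a pair $(G,\Bb)$, where $\Bb$ is a set of cycles of the graph $G$, called \emph{balanced}, such that no theta subgraph contains exactly two balanced cycles.
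It has a frame matroid $F(G,\Bb)$ and a lift matroid $L(G,\Bb)$, both on $E(G)$.
We need only the following facts, from \cite{Zas}.
In either matroid, a cycle of $G$ is a circuit if and only if it is balanced.
Deleting an edge $e$ from either matroid gives the corresponding matroid of a biased graph on $G\del e$, whose balanced cycles are the members of $\Bb$ that avoid $e$.
If $e$ is not a loop of $G$, then contracting $e$ gives the corresponding matroid of a biased graph on $G/e$, whose balanced cycles are the images of those members of $\Bb$ of which $e$ is not a chord.
Here a \emph{chord} of a path or cycle is an edge that is not on it but has both ends on it.

Orient the edges of $G$.
Traversing a path or cycle $C$ gives a vector $x(C)\in\{0,\pm1\}^{E(G)}$, which records the edges used and their directions.
Let $\Gamma$ be an abelian group.
The balanced cycles of a labelling $\varphi\colon E(G)\to\Gamma$ are those $C$ with $\sum_e x(C)_e\,\varphi(e)=0$.
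The $\Gamma$-frame and $\Gamma$-lifted-graphic matroids are the matroids $F(G,\Bb)$ and $L(G,\Bb)$ for which $\Bb$ arises in this way.

Call a set $\Bb$ of cycles \emph{closed} if it contains every cycle whose vector lies in the rational span of $\{x(C):C\in\Bb\}$.

\begin{lem} \label{lem:closed}
Let $\Gamma$ be a non-trivial torsion-free abelian group.
A set of cycles is the set of balanced cycles of a $\Gamma$-labelling if and only if it is closed.
\end{lem}

\begin{proof}
If a non-zero multiple of $x(C)$ is an integer combination of vectors of balanced cycles, then $C$ is balanced, because $\Gamma$ is torsion-free.
Conversely, if $\Bb$ is closed, then some integer vector is orthogonal to $x(C)$ exactly when $C\in\Bb$.
Multiply this vector by a non-zero element of $\Gamma$.
\end{proof}

\subsection{Sparse paving matroids}
\label{sec:paving}

Let $E$ be a set of size $n$, and let $2\leq r\leq n-2$.
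Let $\Hh$ be a family of $r$-subsets of $E$, no two of which meet in exactly $r-1$ elements.
The $r$-sets not in $\Hh$ are the bases of a \emph{sparse paving} matroid $M(\Hh)$, which has no loops or coloops.
For each $e\in E$, comparing bases gives
\begin{equation} \label{eq:minors}
\begin{aligned}
M(\Hh)\del e&=M(\{S\in\Hh:e\notin S\})\del e,\\
M(\Hh)/e&=M(\{S\in\Hh:e\in S\})/e.
\end{aligned}
\end{equation}

\subsection{Large fields}
\label{sec:large}

A field $\FF$ is \emph{large} if, whenever an irreducible variety over $\FF$ has a smooth $\FF$-rational point, its $\FF$-rational points are Zariski dense.
This is one of several equivalent definitions due to Pop \cite{Pop}.
Large fields are infinite.
For $\RR$ and $\CC$, largeness is a consequence of the implicit function theorem.

\subsection{Counting and probability}

We produce excluded minors by counting, so we never need to show that any particular matroid lies outside a class.

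\begin{lem} \label{lem:subtract}
Let $\Mm$ be a minor-closed class.
Suppose there are $N$ matroids on a fixed $n$-element set all of whose single-element deletions and contractions are in $\Mm$.
Then $x_n\geq N/n!-m_n$.
\end{lem}

\begin{proof}
Each of these matroids is either a member of $\Mm$ or an excluded minor.
\end{proof}

\begin{lem} \label{lem:entropy}
Let $S_1,\ldots,S_\ell$ be independent samples from a distribution that gives each point probability at most $q$.
If the set $\{S_1,\ldots,S_\ell\}$ has a certain property with probability at least $1/2$, then at least $\frac12(q\ell)^{-\ell}$ sets have that property.
\end{lem}

\begin{proof}
Each set arises from at most $\ell^\ell$ sequences, and each sequence has probability at most $q^\ell$.
\end{proof}

Throughout, $n$ tends to infinity while all parameters described as fixed stay constant.
An event holds \emph{with high probability} if it fails with probability at most $2^{-cn}$, where $c>0$ depends only on the fixed parameters.
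Polynomially many such events then hold simultaneously with high probability.

Besides Hoeffding's inequality, we use the following case of the Kolmogorov--Rogozin inequality \cite{Rog}.
There is a constant $\kappa$ such that, if none of $w$ independent real random variables takes any one value with probability greater than $99/100$, then their sum takes no value with probability greater than $\kappa/\sqrt w$.

\subsection{Overview}

Both proofs follow one plan.
A member of the class is described by some number $D$ of parameters, and each prescribed dependent set imposes one equation on them.
We prescribe more than $D$ dependent sets at random.
This gives more matroids than the class has members.
However, deleting or contracting any one element discards a constant proportion of the prescribed sets, and leaves fewer than $D$.
We then show that the remaining equations have a solution that creates \emph{no other} dependent set.
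This last step is the main difficulty, since there are exponentially many other sets to avoid.

The idea of spreading an obstruction over the ground set, so that every deletion and every contraction damages it, is used in \cite{CG} and \cite{MNW21}.

For gain graphs the equations are linear.
What we need is then a version of Odlyzko's theorem \cite{Odl} that random $\pm1$-vectors span no further $\pm1$-vectors, and our proof follows the pattern of his.
We do not know the growth rate of these classes, so we build our graphs out of extremal pieces without identifying the pieces.

For representable matroids the equations are determinants.
We linearise them at a matrix that has nearly $2^n$ vanishing maximal minors.
Its singular sets are those with a prescribed sum, as in the codes of Graham and Sloane \cite{GS}.
The differentials of these minors are matrices of rank one, and we prove an Odlyzko-type theorem for them.
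Baldi and Vershynin \cite{BV} proved a theorem of this kind for tensor powers of random $\pm1$-vectors.

\section{Frame and lifted-graphic matroids}
\label{sec:gain}

In this section $\Gamma$ and $\Mm$ are as in Theorem \ref{thm:gain}.

A \emph{network} is a connected graph $B$ with two distinguished vertices, its \emph{terminals}.
A \emph{route} is a path from the first terminal to the second.
Let $p(B)$ be the number of routes, and let $d(B)=|E(B)|-|V(B)|+1$.
Let $t(s)$ be the maximum of $d(B)\log p(B)$ over all networks with $s$ edges, and call a network \emph{extremal} if it attains this maximum.
Both $d(B)$ and $\log p(B)$ are at most $s$, and a path of doubled edges shows that $t(s)\geq\lfloor s/2\rfloor^2$.
So
\[
\gamma=\limsup_{s\to\infty}\ t(s)/s^2
\]
lies between $1/4$ and $1$.

\begin{lem} \label{lem:upper}
$\log m_n\leq(\gamma+o(1))n^2$.
\end{lem}

\begin{proof}
There are $2^{O(n\log n)}$ graphs with $n$ edges and no isolated vertices.
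Let $G$ be one of them, with $N$ cycles and with cycle space of dimension $d$.
A closed set of cycles is determined by at most $d$ of its members, so $G$ has at most $(N+1)^d$ closed sets.
By Lemma \ref{lem:closed}, it suffices to show that $d\log(N+1)\leq t(n-1)+O(n\log n)$.

This is clear if $N\leq n$.
Otherwise some non-loop edge lies in at least $N/n$ cycles.
Delete this edge and take its ends as terminals.
If the graph is disconnected, choose a vertex in each component and identify the chosen vertices.
The result is a network $B$ with $n-1$ edges, with $d(B)=d-1$ and $p(B)\geq N/n$.
Since $d\leq n$ and $\log N\leq n$, the bound follows.
\end{proof}

In an extremal network every edge is useful in two ways.

\begin{lem} \label{lem:extremal}
Let $B$ be an extremal network with $s\geq100$ edges and $p$ routes.
Every edge of $B$ lies on at least $p/100$ routes, and is a chord of at least $p/100$ routes.
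\end{lem}

\begin{proof}
We have $\log p\geq t(s)/s\geq s/5$.
By the subadditivity of entropy, $\log p\leq\sum_f H(q_f)$, where $H$ is the binary entropy function and $q_f$ is the proportion of routes using the edge $f$.
Since $H(1/40)<0.17$, at least two edges $f$ have $q_f\geq1/40$.
Let $e$ be any edge, and choose such an $f$ different from $e$.

Suppose that $e$ is not a loop and is a chord of fewer than $p/100$ routes.
Then $e$ does not join the terminals, and is not parallel to $f$.
Contract $e$, and add an edge parallel to $f$.
The routes of which $e$ is not a chord give distinct routes of $B/e$.
So the new network has at least
\[
(p-p/100)+(p/40-p/100)>p
\]
routes.
It has $s$ edges, and $d$ has increased, which contradicts extremality.
In particular, $B$ has no bridge.

Now suppose that $e$ lies on fewer than $p/100$ routes, as it does if it is a loop.
Delete $e$, and add an edge parallel to $f$.
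This leaves $s$ and $d$ unchanged, and the same count shows that $p$ increases.
Again we have a contradiction.
\end{proof}

Fix an extremal network $B$ with $s\geq100$ edges such that $t(s)\geq0.999\,\gamma s^2$.
Write $p=p(B)$ and $d=d(B)$.
Every edge of $B$ lies on a route, so adding an edge between the terminals gives a $2$-connected graph.
In a $2$-connected graph the cycles through a fixed edge span the cycle space, as one sees from an ear decomposition.
Hence the vectors of the routes of $B$ span an affine space of dimension $d$.

Given a large $n$, write $n=ks+s_0$ with $s\leq s_0<2s$.
Let $B_0$ be an extremal network with $s_0$ edges, and let $B_1,\ldots,B_k$ be copies of $B$.
Let $G$ be the $n$-edge graph obtained by identifying the second terminal of $B_i$ with the first terminal of $B_{i+1}$, with subscripts read modulo $k+1$.
Each cycle of $G$ either lies in a single $B_i$, or consists of one route from each $B_i$.
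We call cycles of the second kind \emph{long}, and traverse them in the direction of their routes.

\begin{lem} \label{lem:odlyzko}
Fix $\eps\in(0,1)$.
Let $I$ be a subset of $\{1,\ldots,k\}$ with at least $k-1$ members, and let $\ell\leq(1-\eps)kd$.
Let $C_1,\ldots,C_\ell$ be independent random long cycles.
Suppose that each chooses its routes in the different networks independently, and chooses uniformly in $B_i$ for every $i\in I$.
Then with high probability $\{C_1,\ldots,C_\ell\}$ is closed.
\end{lem}

\begin{proof}
Write $y_j=x(C_j)$.
Partition the networks indexed by $I$ into sets $J$ and $T$ with $|T|=\lceil\eps k/3\rceil$.
Then $|J|-\ell/d\geq\eps k/2$.
Fix an edge $g$ of $B$, a route $\pi$ using $g$, and a route $\pi'$ avoiding $g$.
Fix an integer $w_0$ with $\kappa/\sqrt{w_0}\leq4^{-9s/\eps}$.
We first show that the following hold with high probability.
\begin{enumerate}
\item[(a)] The restrictions of $y_1,\ldots,y_\ell$ to the networks in $J$ are linearly independent.
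\item[(b)] Whenever $W'\subseteq W\subseteq\{1,\ldots,\ell\}$ and $|W|\leq w_0$, there are at least two networks in $J$ in which $C_j$ uses $\pi$ for all $j\in W'$ and uses $\pi'$ for all $j\in W-W'$.
\end{enumerate}

For (a), let $U$ be the span of the first $j-1$ restrictions.
Order $J$, and let $U_i$ be the projection of $U$ onto the edges of the first $i$ networks.
As $\dim U<\ell$, there are at least $\eps k/2$ values of $i$ with $\dim U_i-\dim U_{i-1}<d$.
Reveal the routes of $C_j$ in order.
At such a value of $i$, the ways of extending the vector revealed so far to a member of $U_i$ form a set that is empty or an affine space of dimension less than $d$.
This set misses the vector of some route.
So the restriction of $y_j$ lies in $U$ with probability at most $(1-1/p)^{\eps k/2}$, and (a) follows.

For (b), there are polynomially many pairs $(W,W')$.
For each pair, the networks in $J$ show the required pattern independently, each with probability at least $p^{-w_0}$.

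Now condition on all routes outside $T$, and assume (a) and (b).
Fix a cycle $C$ of $G$.
By (a), at most one vector $(c_j)$ satisfies the equation $x(C)=\sum_j c_jy_j$ on the networks in $J$.
Suppose there is one, and let $W$ be its support.

Assume first that $|W|>w_0$.
By Lemma \ref{lem:extremal} and the Kolmogorov--Rogozin inequality, the equation holds at the copy of $g$ in a given network of $T$ with probability at most $\kappa/\sqrt{w_0}$.
These events are independent, and $n\leq3ks$.
So the equation holds on all of $G$ with probability at most $4^{-n}$.
As $G$ has at most $2^n$ cycles, with high probability this happens for no $C$.

Assume next that $|W|\leq w_0$ and that the equation holds on all of $G$.
By (b), for every $W'\subseteq W$ the sum $\sum_{j\in W'}c_j$ is, up to sign, an entry of $x(C)$.
So the non-zero coefficients are distinct members of $\{1,-1\}$.
Clearly $W\neq\emptyset$.
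If $|W|=2$, then $x(C)=y_i-y_j$ for some $i$ and $j$.
By (b) this vector is non-zero in two networks, so $C$ is long.
But $y_i-y_j$ restricts to a circulation on each network, and the vector of a long cycle does not.
Hence $|W|=1$, and $C$ is one of $C_1,\ldots,C_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Let $\ell=\lfloor1.005\,kd\rfloor$, and let $\Bb$ be the set formed by $\ell$ independent, uniformly random long cycles.
If two long cycles lie in a common theta subgraph, then their symmetric difference is a cycle, and so they differ in only one network.
With high probability no two of the chosen cycles do so, and then $(G,\Bb)$ is a biased graph.
Let $M$ be $F(G,\Bb)$ or $L(G,\Bb)$, according to which class $\Mm$ is.

Consider one of the $2n$ operations of deleting or contracting an edge $e$.
Say that a cycle \emph{survives} the deletion if it avoids $e$, and survives the contraction if $e$ is not one of its chords.
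Whether a long cycle survives depends only on its route in the network containing $e$.
By Lemma \ref{lem:extremal}, a random long cycle survives with probability at most $0.99$.
So with high probability at most $0.998\,kd$ of the chosen cycles survive.
Conditioned on which of them survive, the survivors satisfy the hypotheses of Lemma \ref{lem:odlyzko} with $\eps=0.002$.
Thus with high probability they form a closed set $\Bb'$.
By Lemma \ref{lem:closed}, the matroid of $(G,\Bb')$ is in $\Mm$.
Our operation produces the same minor from this matroid as it does from $M$.
Hence, with high probability, every single-element deletion and contraction of $M$ is in $\Mm$.

Different sets $\Bb$ give different matroids on $E(G)$, and each long cycle is chosen with probability at most $p^{-k}$.
By Lemma \ref{lem:entropy}, the number $N$ of matroids obtained satisfies
\begin{align*}
\log N&\geq\ell k\log p-O(n\log n)\\
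&=1.005\,\frac{t(s)}{s^2}\,n^2-O(n\log n)\geq1.003\,\gamma n^2
\end{align*}
for large $n$.
Lemmas \ref{lem:subtract} and \ref{lem:upper} now give $x_n\geq m_n^{1.002}$.
Since $m_n\to\infty$, the class is strongly fractal.
\end{proof}

\section{Representable matroids}
\label{sec:rep}

In this section $\FF$ is a large field and $E$ is a set of size $n$.

\subsection{A criterion for representability}

Suppose that distinct field elements $a_e$ are assigned to the elements $e\in E$.
For $S\subseteq E$, define column vectors $U_S$ and $Z_S$, indexed by $E$, by
\[
U_S(i)=\prod_{e\in S}(a_i-a_e),
\qquad
Z_S(j)=\prod_{e\in E-S}(a_j-a_e).
\]
The support of $U_S$ is $E-S$, and the support of $Z_S$ is $S$.
The \emph{sum} of $S$ is $\sum_{e\in S}a_e$.
Two $r$-sets with the same sum cannot meet in exactly $r-1$ elements.

\begin{lem} \label{lem:realise}
Let the $a_e$ be distinct elements of $\FF$, let $2\leq r\leq n-2$, and let $\Hh$ be a family of $r$-subsets of $E$ that all have the same sum.
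Suppose that, for every $r$-set $R\notin\Hh$, the matrices $U_SZ_S\tr$ with $S\in\Hh\cup\{R\}$ are linearly independent.
Then $M(\Hh)$ is $\FF$-representable.
\end{lem}

\begin{proof}
Let $\tau$ be the common sum, and let $Y_0$ be the $r\times E$ matrix whose column $e$ is
\[
(1,\ a_e,\ a_e^2,\ \ldots,\ a_e^{r-2},\ a_e^r-\tau a_e^{r-1})\tr.
\]
For an $r$-set $S$, taken in some fixed order, let $\Delta_S(Y)$ be the determinant of the columns of $Y$ indexed by $S$.
Let $V_S\neq0$ be the Vandermonde determinant of $(a_e)_{e\in S}$.
Then
\[
\Delta_S(Y_0)=V_S\Bigl(\sum_{e\in S}a_e-\tau\Bigr).
\]

Suppose that $S$ has sum $\tau$.
We differentiate $\Delta_S$ at $Y_0$ in the direction that adds a multiple of column $i$ to column $j$.
The derivative is zero unless $j\in S$ and $i\notin S$.
In that case it is the determinant obtained by replacing column $j$ with column $i$, namely
\[
V_S\prod_{e\in S-j}\frac{a_i-a_e}{a_j-a_e}\cdot(a_i-a_j).
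\]
In every case, then, the derivative equals
\[
V_S\cdot\frac{U_S(i)\,Z_S(j)}{\prod_{e\in E-j}(a_j-a_e)}.
\]
The denominator does not depend on $S$.
So, for sets with sum $\tau$, linear independence of the matrices $U_SZ_S\tr$ implies linear independence of the differentials of the functions $\Delta_S$ at $Y_0$.

In particular, $Y_0$ is a smooth point of the variety defined by $\Delta_S=0$ for $S\in\Hh$.
Let $X$ be the irreducible component containing $Y_0$.
Let $R$ be an $r$-set not in $\Hh$.
If the sum of $R$ is not $\tau$, then $\Delta_R(Y_0)\neq0$.
If it is $\tau$, then the differential of $\Delta_R$ is non-zero on the tangent space of $X$ at $Y_0$.
Either way, $\Delta_R$ does not vanish identically on $X$.
As $\FF$ is large, $X$ has an $\FF$-rational point at which none of these finitely many functions vanishes.
This point is a matrix representing $M(\Hh)$.
\end{proof}

\subsection{Matrices with complementary supports}

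The next lemma will show that the differentials span almost all of the $n^2/4$ available dimensions.
It uses nothing about the vectors except their supports.

\begin{lem} \label{lem:span}
Fix $\delta\in(0,1)$, and let $J$ be a set of sufficiently large size $N$.
Let $\Aa$ be a family of at least $2^{(1-\delta)N}$ subsets of $J$.
For each $S\in\Aa$, let $u_S,z_S\in\FF^J$ have supports $J-S$ and $S$, respectively.
Then the matrices $u_Sz_S\tr$ span a space of dimension at least $(1/4-3\sqrt\delta)N^2$.
\end{lem}

\begin{proof}
Take $J=\{1,\ldots,N\}$ and $\Aa_0=\Aa$.
For $i=1,\ldots,N$, split $\Aa_{i-1}$ into the sets that contain $i$ and the sets that do not.
Let $\Aa_i$ be the larger part, breaking ties arbitrarily, and let $\Bb_i$ be the other.
Call $i$ \emph{good} if $|\Bb_i|\geq|\Aa_{i-1}|/4$.
If $b$ indices are not good, then
\[
1=|\Aa_N|\geq|\Aa|\,2^{-N}(3/2)^b,
\]
so $b\leq2\delta N$.

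Let $D_i$ be the dimension of the span of the matrices of the sets in $\Aa_i$.
Suppose the members of $\Aa_i$ contain $i$.
Then row $i$ of $u_Sz_S\tr$ is zero for $S\in\Aa_i$, and is a non-zero multiple of $z_S\tr$ for $S\in\Bb_i$.
Hence $D_{i-1}\geq D_i+\rho_i$, where $\rho_i$ is the dimension of the span of $\{z_S:S\in\Bb_i\}$.
If instead the members of $\Aa_i$ avoid $i$, then column $i$ gives the same inequality, with $u_S$ in place of $z_S$.

Let $i$ be good, so that $|\Bb_i|\geq2^{N-i}\,2^{-\delta N-1}$.
The members of $\Bb_i$ agree on $\{1,\ldots,i\}$.
So their vectors have distinct sets of zeros among the last $N-i$ coordinates.
In a space of dimension $\rho_i$, such a set of zeros is determined by a maximal independent subset of the corresponding coordinate functionals.
Therefore
\[
|\Bb_i|\leq\sum_{j\leq\rho_i}\binom{N-i}{j}.
\]
If $\rho_i\leq(N-i)/2-\sqrt\delta N$, then by Hoeffding's inequality this sum is at most $2^{N-i}\exp(-2\delta N)$, which is too small.
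Hence $\rho_i>(N-i)/2-\sqrt\delta N$.
Summing over the good indices gives
\[
D_0\geq\frac{N(N-1)}{4}-\sqrt\delta N^2-\frac{bN}{2}\geq\Bigl(\frac14-3\sqrt\delta\Bigr)N^2. \qedhere
\]
\end{proof}

\subsection{Random sets with a common sum}

Fix $\eps\in(0,1/100)$.
We now choose the elements $a_e$, and a probability distribution $\mu$ on subsets of $E$ that have a common size and a common sum.
The ground set will be partitioned as
\[
E=A\cup A'\cup P\cup T_1\cup\cdots\cup T_k,
\qquad k=\lfloor\eps n\rfloor.
\]
The sets $A$ and $A'$ contain most of the elements.
The set $P$ has bounded size, and serves only to accommodate the residue of $n$ modulo $4$.
The \emph{test blocks} $T_c$ have four elements each, and will be used to exclude unwanted dependent sets.
A random set $S$ with distribution $\mu$ is formed by choosing its intersections with $P$, with $A\cup A'$, and with each test block independently, as follows.
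Since $\FF$ is infinite, all the values $a_e$ below can be chosen to be distinct.

\smallskip
\emph{The set $P$.}
Let $t=\lceil1/\eps\rceil$.
Choose $j\in\{0,1,2,3\}$ so that $n-14t-7j$ is divisible by $4$.
Let $P$ be the disjoint union of $2t$ triples, $2t$ quadruples, and $j$ sets of size seven.
Assign values so that each of these parts has sum zero.
To form $S\cap P$, take each part of size seven independently with probability $1/2$.
If $x$ of them are taken, take also $t-x$ of the triples and $t-x$ of the quadruples, uniformly at random.
Then $S\cap P$ has size $7t$ and sum zero.
Each element of $P$ is taken with probability $1/2$ or $1/2-j/(4t)$.

\smallskip
\emph{The sets $A$ and $A'$.}
These each have size $2h$, where $4h=n-|P|-4k$.
Assign values to $A$ so that its subsets have at most $n^2$ different sums.
If the characteristic of $\FF$ is zero or exceeds $2h$, the values $1,\ldots,2h$ will do.
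Otherwise, take the values from an additive subgroup of $\FF$ whose order is between $2h$ and $(2h)^2$.
Let $e\mapsto e'$ be a bijection from $A$ to $A'$, and put $a_{e'}=a_e+\theta$ for a suitable $\theta\in\FF$.
Choose uniformly an ordered pair $(Q_1,Q_2)$ of $h$-subsets of $A$ with equal sums, and let
\[
S\cap(A\cup A')=Q_1\cup(A-Q_2)'.
\]
This set has size $2h$, and its sum is $h\theta+\sum_{e\in A}a_e$.
By the Cauchy--Schwarz inequality, the number of pairs is at least $\binom{2h}{h}^2/n^2\geq2^{4h}/n^4$.
The family of pairs is closed under complementing both sets.
So each element of $A\cup A'$ is taken with probability $1/2$.

\smallskip
\emph{The test blocks.}
Let $\lambda$ be an indeterminate.
Choose distinct $\theta_1,\ldots,\theta_4\in\FF$ with $\theta_1+\theta_2=\theta_3+\theta_4$.
Choose distinct $\alpha_1,\ldots,\alpha_k\in\FF$, different from all the values used so far.
Give the four elements of $T_c$ the values $\alpha_c+\lambda\theta_1,\ldots,\alpha_c+\lambda\theta_4$.
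Let $S\cap T_c$ consist of the first two elements or the last two, each with probability $1/2$.

\smallskip
Call the sets that $\mu$ can produce \emph{regular}.
They all have size $r=2h+7t+2k$, and they all have the same sum in $\FF[\lambda]$.
Put $J=A\cup A'\cup P$, so that $|J|\geq(1-4\eps)n$.
For every $e\in E$,
\begin{equation} \label{eq:half}
\tfrac12-\eps\leq\Pr(e\in S)\leq\tfrac12+\eps.
\end{equation}

Call a distribution \emph{admissible} if it is $\mu$, or is obtained from $\mu$ by conditioning on $e\in S$ or on $e\notin S$, for a single element $e$.
Under an admissible distribution, the sets $S\cap J,S\cap T_1,\ldots,S\cap T_k$ are independent, and at least $k-1$ of the test blocks still make a fair choice.
Moreover, for large $n$ and every $Q\subseteq J$,
\begin{equation} \label{eq:flat}
\Pr(S\cap J=Q)\leq n^5\,2^{-|J|}.
\end{equation}

We next pass to the leading terms in $\lambda$.
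Let $S$ be any $r$-subset of $E$.
In each of $U_S$ and $Z_S$, divide the coordinates that belong to test blocks by $\lambda^2$.
Then multiply each of the two vectors by the power of $\lambda$ that makes it a polynomial vector with non-zero constant term.
Call these constant terms $u_S$ and $z_S$.
They are non-zero vectors in $\FF^E$, and the support of $z_S$ is contained in $S$.
If a collection of the matrices $u_Sz_S\tr$ is linearly independent over $\FF$, then the corresponding matrices $U_SZ_S\tr$ are linearly independent over $\FF(\lambda)$.

Suppose that $S$ is regular.
Then $S$ and $E-S$ each contain two elements of every test block, so the second rescaling is not needed.
For $i\in J$ we have
\[
u_S(i)=\prod_{e\in S\cap J}(a_i-a_e)\prod_{c=1}^k(a_i-\alpha_c)^2,
\]
and $z_S(i)$ is given by the same formula with $J-S$ in place of $S\cap J$.
For $j\in T_c$, writing $\theta(e)$ for the coefficient of $\lambda$ in $a_e$, we have
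\[
z_S(j)=\prod_{e\in T_c-S}\bigl(\theta(j)-\theta(e)\bigr)\prod_{e\in J-S}(\alpha_c-a_e)\prod_{c'\neq c}(\alpha_c-\alpha_{c'})^2.
\]
So regular sets have the following properties.
\begin{enumerate}
\item[(R1)] The support of $z_S$ is $S$, and the support of $u_S|_J$ is $J-S$.
\item[(R2)] The restrictions $u_S|_J$ and $z_S|_J$ depend only on $S\cap J$.
\item[(R3)] For $j\in T_c$, the entry $z_S(j)$ depends only on $S\cap(J\cup T_c)$.
\end{enumerate}

The following theorem is the heart of the proof.

\begin{thm} \label{thm:random}
Let $\ell\leq(1/4-3\eps)n^2$, and let $S_1,\ldots,S_\ell$ be independent samples from an admissible distribution.
With high probability, $M(\{S_1,\ldots,S_\ell\})$ is $\FF$-representable.
\end{thm}

\begin{proof}
Write $u_i$ and $z_i$ for $u_{S_i}$ and $z_{S_i}$, and put $\rho=\lceil3/\eps\rceil$.
We first show that the following hold with high probability.
By (R2), both depend only on the sets $S_i\cap J$.
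\begin{enumerate}
\item[(a)] The $J\times J$ submatrices of $u_1z_1\tr,\ldots,u_\ell z_\ell\tr$ are linearly independent.
\item[(b)] Any $\rho$ or fewer of the vectors $u_i|_J$ are linearly independent, and the same is true of the vectors $z_i|_J$.
\end{enumerate}

For (a), let $\delta=\eps^2/9$.
The span of the first $i-1$ submatrices has dimension less than
\[
\ell\leq(1/4-3\eps)n^2\leq(1/4-\eps)|J|^2.
\]
By (R1) and Lemma \ref{lem:span}, fewer than $2^{(1-\delta)|J|}$ values of $S_i\cap J$ give a submatrix in this span.
By \eqref{eq:flat}, the $i$th submatrix lies in the span with probability at most $n^5\,2^{-\delta|J|}$.
This proves (a).

For (b), choose at most $\rho$ of the indices, and prescribe for each whether its set is to contain an element or not.
By \eqref{eq:flat}, the probability that no element of $J$ meets the prescription is at most $n^{5\rho}(1-2^{-\rho})^{|J|}$.
There are polynomially many such choices, so with high probability every prescription is met.
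Then, among any $\rho$ or fewer of the sets, each one is alone in avoiding some element of $J$, and is alone in containing some other.
By (R1), this proves (b).

Condition on the sets $S_i\cap J$, and assume (a) and (b).
Fix any $r$-set $R$, not necessarily regular, and consider the equation
\begin{equation} \label{eq:relation}
u_Rz_R\tr=\sum_{i=1}^\ell c_i\,u_iz_i\tr.
\end{equation}
By (a), at most one vector $(c_i)$ satisfies it on $J\times J$.
This vector does not depend on the choices made in the test blocks.
Suppose that it exists, and let $W$ be its support.

Assume first that $|W|\leq\rho$ and that \eqref{eq:relation} holds.
By (b), the right-hand side has rank $|W|$.
The left-hand side has rank one, so $W=\{i\}$ for some $i$.
Then $z_R$ is a non-zero multiple of $z_i$.
By (R1) we have $S_i\subseteq R$, and hence $R=S_i$.

Assume next that $|W|>\rho$.
Let $T_c$ be a test block that makes a fair choice, and take $j\in T_c$.
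Column $j$ of \eqref{eq:relation} gives
\[
z_R(j)\,u_R|_J=\sum_{i\in W}c_i\,z_i(j)\,u_i|_J.
\]
By (R1) and (R3), each $z_i(j)$ is equally likely to be zero or a certain non-zero value, independently for different $i$.
By (b), some $\rho$ of the vectors $u_i|_J$ with $i\in W$ are independent.
Once the other terms are fixed, at most one choice of those $\rho$ coefficients satisfies the equation.
So it holds with probability at most $2^{-\rho}$.
By (R3), these events are independent for different test blocks.
Hence \eqref{eq:relation} holds with probability at most $2^{-\rho(k-1)}\leq4^{-n}$.

There are at most $2^n$ sets $R$.
So, with high probability, \eqref{eq:relation} has no solution for any $r$-set $R$ outside $\Hh=\{S_1,\ldots,S_\ell\}$.
Together with (a), this shows that for every such $R$ the matrices $u_Sz_S\tr$ with $S\in\Hh\cup\{R\}$ are linearly independent.
Therefore so are the matrices $U_SZ_S\tr$, over $\FF(\lambda)$.
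These conditions, and the distinctness of the $a_e$, amount to the non-vanishing of finitely many polynomials in $\lambda$.
As $\FF$ is infinite, we may substitute an element of $\FF$ for $\lambda$ so that they all still hold.
Lemma \ref{lem:realise} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Theorem \ref{thm:nelson} gives $m_n\leq2^{n^3/4}$.
A matroid on $E$ is determined by its deletion and contraction of a fixed element, together with whether that element is a loop, a coloop, or neither.
So Theorem \ref{thm:nelson} also gives $x_n\leq3\cdot2^{n^3/2}$.

For the lower bounds, fix $\eps\in(0,1/100)$ and let $n$ be large.
By \eqref{eq:flat}, the distribution $\mu$ gives each set probability at most $q=2^{-(1-5\eps)n}$.
Different families of regular sets define different matroids on $E$.

First take $\ell=\lfloor(1/4-3\eps)n^2\rfloor$ samples from $\mu$.
By Theorem \ref{thm:random} and Lemma \ref{lem:entropy}, there are at least $\frac12(q\ell)^{-\ell}$ matroids on $E$ that are $\FF$-representable.
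Dividing by $n!$, we find that
\[
m_n\geq2^{(1/4-5\eps)n^3}.
\]

Now take $\ell=\lfloor(1/2-8\eps)n^2\rfloor$ samples from $\mu$, and let $\Hh$ be the family they form.
Fix $e\in E$.
By \eqref{eq:half} and Hoeffding's inequality, with high probability at most
\[
(1/2+2\eps)\ell\leq(1/4-3\eps)n^2
\]
of the samples contain $e$, and at most this many avoid $e$.
Condition on which of the samples contain $e$.
Those that do are then independent samples from an admissible distribution, and so are those that do not.
By Theorem \ref{thm:random} and \eqref{eq:minors}, with high probability both $M(\Hh)/e$ and $M(\Hh)\del e$ are $\FF$-representable.
So with high probability this is true for all $e\in E$ at once.

By Lemma \ref{lem:entropy}, there are at least $\frac12(q\ell)^{-\ell}\geq2^{(1/2-11\eps)n^3}$ matroids on $E$ all of whose single-element deletions and contractions are in $\Mm$.
Lemma \ref{lem:subtract} and the upper bound on $m_n$ give
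\[
x_n\geq2^{(1/2-11\eps)n^3}/n!-2^{n^3/4}\geq2^{(1/2-12\eps)n^3}.
\]
Since $\eps$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractal}]
Let $\FF$ be a large subfield of $\KK$.
Every $\FF$-representable matroid is $\KK$-representable.
So Theorem \ref{thm:count} applies to the class of $\KK$-representable matroids, and shows that $m_n/x_n\to0$.
\end{proof}

Largeness was used only in the last step of Lemma \ref{lem:realise}, to pass from one smooth rational point to a dense set of them.
Everything else works over any infinite field.
That step fails for general varieties over $\QQ$, and we do not know whether there are as many as $2^{(1/4-o(1))n^3}$ matroids on $n$ elements that are representable over $\QQ$.

\begin{thebibliography}{99}

\bibitem{Alon}
N. Alon, \emph{The number of polytopes, configurations and real matroids}, Mathematika \textbf{33} (1986), 62--71.

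\bibitem{BV}
P. Baldi and R. Vershynin, \emph{Polynomial threshold functions, hyperplane arrangements, and random tensors}, SIAM J. Math. Data Sci. \textbf{1} (2019), 699--729.

\bibitem{CG}
R. Chen and J. Geelen, \emph{Infinitely many excluded minors for frame matroids and for lifted-graphic matroids}, J. Combin. Theory Ser. B \textbf{133} (2018), 46--53.

\bibitem{DFP}
M. DeVos, D. Funk, and I. Pivotto, \emph{When does a biased graph come from a group labelling?}, Adv. in Appl. Math. \textbf{61} (2014), 1--18.

\bibitem{FM}
D. Funk and D. Mayhew, \emph{On excluded minors for classes of graphical matroids}, arXiv:1706.06265 (2017).

\bibitem{GS}
R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{MNW09}
D. Mayhew, M. Newman, and G. Whittle, \emph{On excluded minors for real-representability}, J. Combin. Theory Ser. B \textbf{99} (2009), 685--689.

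\bibitem{MNW21}
D. Mayhew, M. Newman, and G. Whittle, \emph{Fractal classes of matroids}, Adv. in Appl. Math. \textbf{126} (2021); arXiv:1907.13343.

\bibitem{Nel}
P. Nelson, \emph{Almost all matroids are nonrepresentable}, Bull. Lond. Math. Soc. \textbf{50} (2018), 245--248.

\bibitem{Odl}
A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem{Oxley}
J. Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem{Pop}
F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem{Rog}
B. A. Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. \textbf{6} (1961), 94--97.

\bibitem{Zas}
T. Zaslavsky, \emph{Biased graphs. II. The three matroids}, J. Combin. Theory Ser. B \textbf{51} (1991), 46--72.

\end{thebibliography}

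\end{document}
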